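# Complete trans-series, Stokes data and analytic classification of nonlinear rank one systems with small divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify non-resonant analytic systems of ordinary differential equations at an irregular singularity of rank one by their Stokes constants, in any dimension. This includes the Siegel domain, where Stokes rays are dense and small divisors appear. For almost every spectrum and all formal exponents, the Stokes constants are a complete set of analytic invariants, provided the $n$ leading ones are nonzero.

Under a damping condition on the exponents, neither of these two restrictions is needed. The trans-series with all $n$ constants of integration then converges after termwise Borel summation. For systems that are linear at infinity we also determine exactly which families of Stokes constants occur. Up to its borderline case, the damping condition is necessary for convergence. An example shows that the Stokes constants need not be complete when damping fails and the leading constants vanish.

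## 1 Introduction and main results

Consider, near the irregular singular point $x=\infty$, the system

$$y'=-A(x)y+f(x,y),\qquad A(x)=\Lambda+\frac Bx,\qquad y\in\mathbb C^n. \tag{1.1}$$

Here $\Lambda=\operatorname{diag}(\lambda_j)$ and $B=\operatorname{diag}(\beta_j)$. The function $f$ is holomorphic near $(\infty,0)$, and its components lie in the ideal generated by $x^{-2}$ and the products $y_iy_j$. For $k\in\mathbb N^n$ (with $0\in\mathbb N$) put

$$\mu_{kj}=\lambda_j-k\cdot\lambda,\qquad b_{kj}=\beta_j-k\cdot\beta,\qquad \mathcal I=\{(k,j):k\ne e_j\}.$$

**Throughout, $\mu_{kj}\neq0$ for $(k,j)\in\mathcal I$, and the $\lambda_j$ have distinct arguments.** Any rank one system with such eigenvalues can be put in the form (1.1).

Two systems (1.1) with the same $\Lambda,B$ are *equivalent* if a map $h(x,y)$, holomorphic near $(\infty,0)$ and with $h(\infty,y)=y+O(|y|^2)$, sends the solutions of the first to solutions of the second. Formally, (1.1) is equivalent to

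$$z'=-A(x)z,\qquad\text{whose solutions are } z_j=\mathbf C_jE_j(x),\quad E_j=e^{-\lambda_jx}x^{-\beta_j}. \tag{1.2}$$

The formal equivalence $\tilde\Phi=\sum_k\tilde y_k(x)z^k$, with $\tilde y_k\in\mathbb C[[1/x]]^n$, is unique. It gives the *complete trans-series*

$$\tilde y=\sum_{k\in\mathbb N^n}\mathbf C^k e^{-k\cdot\lambda x}x^{-k\cdot\beta}\,\tilde y_k(x). \tag{1.3}$$

Costin summed (1.3) with one nonzero constant $\mathbf C_j$ in [C1], and with all the exponentials that decay in a given direction in [C2]. The eigenvalues involved then lie in an open half-plane, so there are no small divisors. Such trans-series describe the decaying solutions. We ask whether the whole of (1.3) can be summed, and whether its Stokes constants determine the system.

We use the following classical facts ([Br], [Ba]; see also [C2]). If $\theta$ is not one of the directions $\arg\mu_{kj}$, each $\tilde y_k$ is Borel summable in the direction $\theta$. Its sum $y_{k,\theta}$ has $\tilde y_k$ as Gevrey-1 expansion in a sector of opening larger than $\pi$, centred on $\arg x=-\theta$. This sum changes only when $\theta$ crosses one of the finitely many directions $\arg\mu_{lj}$ with $|l|\le|k|$. Summation commutes with differentiation and with substitution in analytic functions.

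The equations for $k\neq0$ are linear. Hence each $y_{k,\theta}$ is holomorphic and bounded in a half-plane $H_\theta=\{\operatorname{Re}(e^{i\theta}x)>R\}$ that does not depend on $k$. We set

$$\Phi_\theta(x,z)=\sum_k y_{k,\theta}(x)z^k, \tag{1.4}$$

which is so far a formal series in $z$.

Call $\theta$ *regular* if $\operatorname{Im}(e^{-i\theta}\mu_{kj})\ne0$ on $\mathcal I$. All but countably many directions are regular. Fix regular directions $\theta_1<\dots<\theta_p<\theta_{p+1}=\theta_1+2\pi$ such that each gap $(\theta_\nu,\theta_{\nu+1})$ is shorter than $\pi/8$ and contains at most one $\arg\lambda_j$. We abbreviate the index $\theta_\nu$ to $\nu$.

The *Stokes maps* $T_\nu$ are defined by $\Phi_{\nu+1}=\Phi_\nu\circ T_\nu$, composition being in $z$. Section 2.3 shows that this makes sense and that, with a branch of $\log x$ fixed for each $\nu$,

$$T_\nu(x,z)_j=z_j+\sum_{k:\ \arg\mu_{kj}\in(\theta_\nu,\theta_{\nu+1})}c_{kj}\,e^{-\mu_{kj}x}x^{-b_{kj}}z^k. \tag{1.5}$$

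Thus the constants in (1.3) jump by $\mathbf C_j\mapsto \mathbf C_j+\sum c_{kj}\mathbf C^k$. The family $(c_{kj})_{\mathcal I}$ is the *Stokes data* of the system. The $S_j=c_{0j}$ are the Stokes constants of $\tilde y_0$, which are generically nonzero [C2].

For $n=1$ the Stokes data are the moduli of Martinet and Ramis [MR]. In any dimension they express the holomorphic invariants of Écalle. The idea of classifying systems by them comes from [E1], and the role of small divisors is discussed in [E2].

Stolovitch [S] obtained a classification in any dimension for systems linear at infinity, under restrictions on the position of the $\lambda_j$ and on the $\beta_j$. Braaksma and Stolovitch [BS] related the Gevrey order of the sectorial normalizations to the small divisors. Bittmann [Bi] treated $n=2$ with $\lambda_1=-\lambda_2$ and $\operatorname{Re}(\beta_1+\beta_2)>0$. For maps, see [CS]. I know of no proof of completeness when $0$ is interior to the convex hull of the $\lambda_j$. For $n\ge3$ this is a nonempty open condition on $\lambda$.

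Let $K=\{k\in[0,\infty)^n\setminus\{0\}:k\cdot\lambda=0\}$. The *damping condition* is

$$\operatorname{Re}(k\cdot\beta)>0\quad\text{for all }k\in K. \tag{D}$$

It is vacuous if the $\lambda_j$ lie in an open half-plane, and it holds for every $\lambda$ if all $\operatorname{Re}\beta_j>0$.

**Theorem 1.** *i) Assume (D). Let $\theta$ be regular and $0<\epsilon<1$. For large $R$, the series $\Phi_\theta$ converges for*

$$|\arg x+\theta|\le\tfrac\pi2-\epsilon,\qquad |x|\ge R,\qquad |z|\le|x|^{-\epsilon}, \tag{1.6}$$

*and $\|\partial_z\Phi_\theta-I\|\le1/10$ there. If $f(\infty,\cdot)=0$, the radius $|x|^{-\epsilon}$ can be replaced by a positive constant.*

*ii) If $\operatorname{Re}(k\cdot\beta)<0$ for some $k\in K$, there is an $f$ with $f(\infty,\cdot)=0$ for which $\Phi_\theta(x,\cdot)$ diverges for every regular $\theta$ and every $x$.*

Part i) has no arithmetic hypothesis. It implies that any solution with $|y(x_1)|\le\frac12|x_1|^{-\epsilon}$ at a point $x_1$ of the sector is given near $x_1$ by the summed series (1.3), whether or not it decays.

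Call $\lambda$ *Diophantine* if $|\mu_{kj}|\ge c(1+|k|)^{-\tau}$ on $\mathcal I$ for some $c,\tau>0$. Almost every $\lambda$ is Diophantine. For such $\lambda$, by the Borel–Cantelli lemma, almost every $\theta$ satisfies

$$|\operatorname{Im}(e^{-i\theta}\mu_{kj})|\ge c'(1+|k|)^{-\tau'}\quad\text{on }\mathcal I, \tag{1.7}$$

and we choose the $\theta_\nu$ with this property. Our main result is the following.

**Theorem 2.** *Equivalent systems have the same Stokes data. Conversely, two systems with the same $\Lambda,B$ and the same Stokes data are equivalent in each of the following cases:*

*a) condition (D) holds;*

*b) $\lambda$ is Diophantine and $S_1\cdots S_n\ne0$.*

In case a), the system $y'=-\Lambda y+f(\infty,y)$ need not be linearizable. In case b), $\beta$ is arbitrary, so the series $\Phi_\theta$ may diverge. The condition on the $S_j$ cannot be dropped from b), however good the arithmetic of $\lambda$ (see the Appendix).

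**Theorem 3.** *Assume (D). A family $(c_{kj})_{\mathcal I}$ is the Stokes data of a system (1.1) with $f(\infty,\cdot)=0$ if and only if, for some $C$,*

$$|c_{kj}|\le C^{|k|+1}\left(\frac{|k|+1}{|\mu_{kj}|}\right)^{\operatorname{Re}b_{kj}}\quad\text{on }\mathcal I. \tag{1.8}$$

If $\lambda$ satisfies Brjuno's condition, the system at $x=\infty$ can be linearized [Bj], so every system is equivalent to one with $f(\infty,\cdot)=0$. Under (D), the space of families (1.8) is then the full moduli space. We do not treat resonant spectra, nor do we describe the range of the Stokes data when (D) fails.

## 2 Proofs and further results

### 2.1 Outline of the proofs of the main results

We work in the $x$-plane and integrate the equation of each coefficient along its own path. Under (D), a power of $x$ makes these integrals converge without any division by $\mu_{kj}$. This use of the $\operatorname{Re}\beta_j$ is borrowed from [S] and [BS]. The gluing of sectorial maps and the realization scheme follow the pattern of [MR].

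Theorem 2 b) needs another mechanism. Equality of the Stokes data gives very accurate approximate equivalences, but only on domains of width $e^{-L}$, with $L$ large. Since $S_j\neq0$, the series $\tilde y_0$ has two different sums along the $j$-th Stokes ray. An approximate equivalence is controlled near both of them, and the maximum principle then forces it to extend to width $e^{-(1-\kappa)L}$. After $O(\log L)$ such steps we reach a fixed domain, with an error that tends to zero.

*Key to the proofs.* Sections 2.2 and 2.3 are used throughout. Theorem 1 and Theorem 2 a) are proved in Section 2.4, Theorem 3 in Section 2.5, and Theorem 2 b) in Sections 2.6 and 2.7.

On $\mathbb C^n$ we use the maximum norm, and $|k|=k_1+\dots+k_n$. The letters $C,c$ denote positive constants that may change from line to line. We often drop the indices of $\mu_{kj}$ and $b_{kj}$. The matrix with columns $y_{e_j,\theta}$ is $M_\theta=I+O(1/x)$.

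### 2.2 The equations for the coefficients

A map $G(x,z)$, holomorphic or formal in $z$, sends solutions of (1.2) to solutions of (1.2) exactly when

$$\mathcal D_0G:=\partial_xG-(\partial_zG)Az+AG=0.$$

We then call $G$ a *symmetry*, whether or not it is invertible. If $G_{kj}$ is the coefficient of $z^k$ in the $j$-th component, then

$$(\mathcal D_0G)_{kj}=G_{kj}'+(\mu_{kj}+b_{kj}/x)G_{kj}. \tag{2.1}$$

**Remark 4.** Symmetries form a vector space, and their coefficients have the form $g_{kj}e^{-\mu_{kj}x}x^{-b_{kj}}$. Let $0\le\theta''-\theta'<\pi$ and $(k,j)\in\mathcal I$. If such a coefficient grows at most polynomially in every direction interior to $H_{\theta'}\cap H_{\theta''}$, then it vanishes unless $\arg\mu_{kj}\in[\theta',\theta'']$.

Let $\theta$ be regular, $N\ge2$, and $P(x,w)=\sum_{|k|<N}y_{k,\theta}w^k$. For small $w$, and large $x$ in a sector of opening larger than $\pi$, the substitution $y=P(x,w)$ turns (1.1) into

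$$w'=-Aw+F(x,w),\qquad F=\sum_{|l|\ge N}F_l(x)w^l,\qquad |F_l|\le C^{|l|}. \tag{2.2}$$

If $f(\infty,\cdot)=0$, then $P=w+O(1/x)$ and $|F_l|\le C^{|l|}/|x|$.

We solve (2.2) on a domain $U$ using the following data:

- a set $\mathcal E\subset\mathbb N^n$ which contains, with each $k$, all smaller multi-indices;
- positive continuous weights $\rho_1,\dots,\rho_n$ on $U$;
- for $k\in\mathcal E$ with $|k|\ge2$, and each $j$, paths $\Gamma_{kj}(x)\subset U$ ending at $x$.

The paths will be segments from a fixed point, or half-lines of fixed direction in a holomorphic coordinate. Put $W_{kj}=|e^{\mu x}x^{b}|\rho_j/\rho^k$ and

$$\kappa_l=\sup_{k,j,x}\int_{\Gamma_{kj}(x)}\frac{W_{kj}(t)}{W_{kj}(x)}\,\frac{|F_{lj}(t)|\,\rho(t)^l}{\rho_j(t)}\,|dt|.$$

**Lemma 5.** *Suppose these integrals converge locally uniformly and $\sum_l|l|2^{|l|}\kappa_l\le1/2$. Then there is a series $u=\sum_{k\in\mathcal E,\,|k|\ge2}u_k(x)z^k$ with holomorphic coefficients such that $\sum_k|u_{kj}|\rho^k\le\rho_j$, and $\mathcal D_0u=F(x,z+u)$ modulo the monomials outside $\mathcal E$.*

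*Proof.* By (2.1) it suffices to solve

$$u_{kj}(x)=\int_{\Gamma_{kj}(x)}\frac{e^{\mu t}t^b}{e^{\mu x}x^b}\,[F(t,z+u)]_{kj}\,dt .$$

The norm $\|v\|_0=\sum_k\sup_U|v_k|\rho^k$ on scalar series is submultiplicative. Put $\|u\|=\max_j\|u_j/\rho_j\|_0$. On the ball $\|u\|\le1$, the map $u\mapsto(z+u)^l/\rho^l$ is bounded by $2^{|l|}$ and has Lipschitz constant at most $|l|2^{|l|}$. The integral operator that carries this term to the right side above has norm at most $\kappa_l$. So the right side is a contraction of the ball. ∎

Thus $P(x,z+u)$ sends (1.2) to (1.1), modulo the monomials outside $\mathcal E$.

**Remark 6.** Suppose $U$ contains the far part of every closed subsector of $H_\theta$, and the $\rho_j^{\pm1}$ are polynomially bounded. Then $P(x,z+u)=\Phi_\theta$ modulo the monomials outside $\mathcal E$. Indeed, modulo these monomials, $\Phi_\theta^{-1}\circ P(x,z+u)=z+O(|z|^2)$ is a symmetry with polynomially bounded coefficients. By Remark 4 it is the identity.

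### 2.3 The Stokes maps

In this section $\beta$ is arbitrary. For $N\ge1$ let

$$\mathcal E_N=\{k:|k|-\max_jk_j\le N\},\qquad \Phi_{\theta,N}=\sum_{k\in\mathcal E_N}y_{k,\theta}z^k.$$

The omitted monomials are those that vanish to order $N+1$ along every coordinate axis. For regular $\theta$, let $\eta$ be the smaller of $1/2$ and

$$\inf\left\{\frac{|\operatorname{Im}(e^{-i\theta}\mu_{kj})|}{|k|+1}:(k,j)\in\mathcal I,\ k\in\mathcal E_N\right\}.$$

No $\operatorname{Im}(e^{-i\theta}\lambda_i)$ vanishes, so the quotient is bounded below by a constant independent of $N$ when $|k|\ge CN$. Hence $\eta>0$. Under (1.7), $\eta\ge N^{-C}$ for $N\ge2$.

**Proposition 7.** *With $C$ independent of $N$, the series $\Phi_{\theta,N}$ converges for $x\in H_\theta$, $|z|\le\eta^C$, and there*

$$|\Phi_{\theta,N}-y_{0,\theta}-M_\theta z|\le\eta^{-C}|z|^2. \tag{2.3}$$

*Proof.* Rotate $x$ so that $\theta=0$. Use (2.2) with $P=y_{0,\theta}+M_\theta w$, on $U=H_\theta$. Take $\mathcal E=\mathcal E_N$ and $\rho_j=r|(1+X/x)^{\beta_j}|$, where $X=C/\eta$. Then

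$$W_{kj}=|e^{\mu x}(x+X)^b|\,r^{1-|k|}.$$

We choose $X$ so large that $|b|/X\le\eta(|k|+1)/2$. Then $\log W_{kj}$ decreases at rate at least $\eta/2$ along one of the two vertical half-lines from $x$. We take that half-line as the path.

Since $rX^{-C}\le\rho_j\le rX^C$, we get $\kappa_l\le\eta^{-1}X^C(CrX^C)^{|l|-1}$. Lemma 5 applies with $r$ a fixed power of $\eta$. Remark 6 and the Schwarz lemma give (2.3). ∎

If the gap $(\theta_\nu,\theta_{\nu+1})$ contains no $\arg\lambda_j$, then $y_{0,\nu+1}=y_{0,\nu}$, and we put $m=0$. If it contains $\arg\lambda_j$, we claim that for some constant $S_j$

$$y_{0,\nu+1}=\Phi_{\nu,1}(x,m(x)e_j),\qquad m=S_jE_j. \tag{2.4}$$

This is the local Stokes transition of [C1], and we include a proof. In the coordinates $y=\Phi_{\nu,1}(x,w)$ the system is $w'=-Aw+O(|w_\perp|^2)$, where $w_\perp=(w_i)_{i\ne j}$. The solution $w$ corresponding to $y_{0,\nu+1}$ tends to $0$ in $H_\nu\cap H_{\nu+1}$. For $i\ne j$, this sector contains a direction in which $e^{\lambda_ix}$ decays. Integrating the $i$-th equation from infinity in that direction gives $\sup|w_\perp|\le C\sup|w_\perp|^2$ on a far translate of the sector. Hence $w_\perp=0$, and then $w_j=S_jE_j$.

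In both cases, $\Phi_{\nu,N}^{-1}\circ\Phi_{\nu+1,N}$ is holomorphic near $z=0$ for large $x$ in any closed subsector of $H_\nu\cap H_{\nu+1}$. It sends $0$ to a point on a coordinate axis. Therefore its $N$-jet at $0$ does not change when the truncation order is increased. **These jets define $T_\nu$.**

The series $T_\nu$ is a symmetry with bounded coefficients, and its linear part tends to $I$. Remark 4 gives (1.5), with $c_{0j}=S_j$.

If $h$ is an equivalence from one system to another, then $\tilde\Phi^2=h\circ\tilde\Phi^1$ by uniqueness. Hence $\Phi^2_\theta=h\circ\Phi^1_\theta$, and the Stokes maps agree. This proves the first assertion of Theorem 2.

For later use, let $\ell_\nu$ be the ray $\arg x=-\arg\lambda_j$ if the gap contains $\arg\lambda_j$, and the ray $\arg x=-(\theta_\nu+\theta_{\nu+1})/2$ otherwise. Let $Q_\nu$ be the closed sector between $\ell_{\nu-1}$ and $\ell_\nu$.

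### 2.4 Convergence of the summed trans-series

*Proof of Theorem 1 i).* By (D), the convex hull of the points $(\lambda_j,\operatorname{Re}\beta_j)\in\mathbb C\times\mathbb R$ misses the half-line $\{0\}\times(-\infty,0]$. Separating the two sets gives $c_0\in\mathbb C$ such that

$$\gamma_j=\beta_j+c_0\lambda_j\quad\text{satisfies}\quad\operatorname{Re}\gamma_j>0\ \text{ for all }j. \tag{2.5}$$

Put $t=x-c_0\log x$, so that $E_j=e^{-\lambda_jt}x^{-\gamma_j}$. Choose $N$ with

$$N\min_j\operatorname{Re}\gamma_j\ge2+\max_j\operatorname{Re}\gamma_j,\qquad (N-1)\epsilon>4.$$

For large $R$, the map $x\mapsto t$ has a holomorphic inverse on the half-plane $\sigma:=\operatorname{Re}(e^{i\theta}t)>R$. It satisfies $x/t\to1$ and $dx/dt\to1$. Its image $U$ lies in the sector where (2.2) holds.

Take $\mathcal E=\mathbb N^n$, $r=\sigma^{-\epsilon/4}$, and

$$\rho_j=r\,\sigma^{\operatorname{Re}\gamma_j}|x^{-\gamma_j}|\asymp r\,(\sigma/|t|)^{\operatorname{Re}\gamma_j}.$$

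On a line $\sigma=\text{const}$, the function $W_{kj}$ is a constant multiple of $|e^{\mu t}|$. We integrate along this line, from the end at which $|e^{\mu t}|$ is small. Then

$$\kappa_l\le C^{|l|}\sup_{\sigma>R}\ r^{|l|-1}\int\frac{\sigma^2}{|t|^2}\,|dt|\le C^{|l|}\sup_{\sigma>R}\ \sigma\,r^{|l|-1}\qquad(|l|\ge N).$$

So Lemma 5 applies for large $R$. If $f(\infty,\cdot)=0$, the factor $1/|x|$ in $F_l$ cancels the factor $\sigma$, and $r$ can be a small constant.

On a closed subsector of $H_\theta$ we have $\rho_j\asymp r$. By Remark 6, $\Phi_\theta=P(x,z+u)$ converges there for $|z|\le cr$, and $u=O(|z|^2/r)$. The bound on the derivative follows on the smaller domain (1.6). ∎

*Proof of Theorem 1 ii).* Let $k^*\in K$ satisfy $\operatorname{Re}(k^*\cdot\beta)<0$. Taking integer parts of large multiples of $k^*$ gives multi-indices $k^{(1)},k^{(2)},\dots$ of strictly increasing length. For these, $\mu=\mu_{k1}$ is bounded, and $b=b_{k1}$ satisfies $\operatorname{Re}b\ge c|k|$ and $|b|\le C|k|$. Put

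$$f=x^{-2}\sum_qa_q\,y^{k^{(q)}}e_1,\qquad|a_q|\le1.$$

Then $y=0$ is a solution, and all $y_{k,\theta}$ continue to the Riemann surface of $\log x$. For $k=k^{(q)}$, the first component of $y_{k,\theta}(1)$ has the form $J_\theta+a_qI_\theta$. Here $J_\theta$ depends only on $a_1,\dots,a_{q-1}$, and

$$I_\theta=e^{-\mu}\int_\infty^1e^{\mu t}t^{b-2}dt=e^{-\mu}\left(\int_0^1e^{\mu t}t^{b-2}dt-\Gamma(b-1)(-\mu)^{1-b}\right).$$

The branch of $\arg(-\mu)$ stays bounded for $0\le\theta<2\pi$. By Stirling's formula, $|I_\theta|\ge|k|^{c|k|}$ for large $q$.

As $\theta$ varies, the pair $(J_\theta,I_\theta)$ takes at most $n_q=C|k|^n$ values. The discs $|J_\theta+aI_\theta|<|I_\theta|/n_q$ in the $a$-plane have total area at most $\pi/n_q<\pi$. Choose $a_q$ in the unit disc outside all of them. Then $\Phi_\theta(1,\cdot)$ diverges for every regular $\theta$. The flows along $y=0$ are analytic, so $\Phi_\theta(x,\cdot)$ diverges for every $x$. ∎

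*Proof of Theorem 2 a).* Let $\epsilon>0$ be small. By Theorem 1, $h_\nu=\Phi_\nu^2\circ(\Phi_\nu^1)^{-1}$ is holomorphic and bounded by $1$ for $x$ near $Q_\nu$, $|x|\ge R(\epsilon)$, and $|y|\le\frac12|x|^{-\epsilon}$. The Stokes maps of the two systems converge and coincide. Hence the $h_\nu$ glue to a single-valued map $h=\sum h_k(x)y^k$.

Cauchy's inequalities give $h_k=O(|x|^{\epsilon|k|})$ for every $\epsilon$. So each $h_k$ has a removable singularity at $\infty$. On one fixed large circle we have $|h_k|\le C^{|k|}$, and the maximum principle gives the same bound outside it. Thus $h$ is holomorphic near $(\infty,0)$. Finally, $y^s_{0,\nu}\to0$ and $M^s_\nu\to I$ for $s=1,2$, so $h(\infty,y)=y+O(|y|^2)$. ∎

### 2.5 Systems with prescribed Stokes data

We prove Theorem 3. If $f(\infty,\cdot)=0$, Theorem 1 shows that $T_\nu$ is bounded for large $x\in\ell_\nu$ and $z$ in a fixed ball. Cauchy's inequality at $|x|=C(|k|+1)/|\mu_{kj}|$ gives (1.8).

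Conversely, assume (1.8), and define $T_\nu=z+\phi_\nu$ by (1.5).

*Size of the $\phi_\nu$.* Put $\xi=|\mu||x|/(|k|+1)$. In a sector $|\arg(\mu x)|\le\pi/2-\epsilon$, the coefficient in (1.5) is at most

$$C^{|k|+1}\xi^{-\operatorname{Re}b}e^{-c(|k|+1)\xi}.$$

By (2.5), $-b=k\cdot\gamma-\gamma_j+c_0\mu$. If $|\mu|/(|k|+1)$ is small enough, then $|k|$ is large, and so $-\operatorname{Re}b\ge1$. Otherwise $\xi\ge1$ for $|x|\ge R$ with $R$ large. Since $|b|\le C(|k|+1)$, in both cases

$$|c_{kj}e^{-\mu x}x^{-b}|\le C^{|k|+1}\,\xi e^{-c\xi}. \tag{2.6}$$

For a function $\omega\ge0$ on $[R,\infty)$ put $[\omega]=\sup\omega+\int_R^\infty\omega(t)\,dt/t$. As a function of $|x|$, the factor $\xi e^{-c\xi}$ has bounded $[\,\cdot\,]$, uniformly in $(k,j)$.

Let $V_\nu$ be a slightly wider open version of $Q_\nu\cap\{|x|>R\}$, so that only consecutive sectors overlap. On $V_\nu\cap V_{\nu+1}$, for $|z|\le2r$, (2.6) gives

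$$|\phi_\nu|\le\omega_0(|x|),\qquad\|\partial_z\phi_\nu\|\le\omega_1(|x|),$$

with $[\omega_0]\le Cr^2+o(1)$ and $[\omega_1]\le Cr+o(1)$ as $R\to\infty$. The $o(1)$ terms come from $|k|\le1$. By dominated convergence, $\omega_0$ tends to $0$ at infinity.

*The gluing problem.* We look for $\Psi_\nu=y+v_\nu(x,y)$ with $\Psi_\nu=T_\nu\circ\Psi_{\nu+1}$, that is,

$$v_\nu-v_{\nu+1}=\phi_\nu(x,y+v_{\nu+1})\quad\text{on }V_\nu\cap V_{\nu+1}. \tag{2.7}$$

First consider the linear problem $v_\nu-v_{\nu+1}=J_\nu$, with $J_\nu$ holomorphic and $|J_\nu|\le\omega(|x|)$. An angular partition of unity gives a smooth solution $\tilde v_\nu$. The functions $\bar\partial_x\tilde v_\nu$ agree on the overlaps and define a function $g$ with $|g|\le C\omega(|x|)/|x|$. Then

$$v_\nu=\tilde v_\nu-\frac1\pi\iint_{|t|>R}\frac{g(t)}{x-t}\,d\operatorname{Re}t\,d\operatorname{Im}t$$

is a holomorphic solution. Splitting the integral at $|t|=|x|/2$ and $|t|=2|x|$ shows that $|v_\nu|\le C[\omega]$. It also shows that $v_\nu\to0$ at infinity if $\omega$ does.

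Choose $r$ small and then $R$ large. Then (2.7) becomes a contraction on the holomorphic families with $|v_\nu|\le r$ on $V_\nu\times\{|y|<r\}$. Its solution tends to $0$ as $x\to\infty$, uniformly in $y$.

*The system.* Since the $T_\nu$ are symmetries, the expression $-(\partial_y\Psi_\nu)^{-1}(A\Psi_\nu+\partial_x\Psi_\nu)$ does not depend on $\nu$. It tends to $-\Lambda y$ as $x\to\infty$, so it is holomorphic near $(\infty,0)$. We take it as the right side of our system.

An affine change of $y$ of the form $y+O(1/x)$ brings this system to the form (1.1), with $f(\infty,\cdot)=0$ and some diagonal matrix $B'$. The maps $\Psi_\nu$ still tend to the identity. Let $M$ be the linear part of $\Psi_\nu^{-1}$ at $z=0$. The variational equation gives

$$M_{jj}'=(\beta_j-\beta_j')M_{jj}/x+o(1/x).$$

Since $M\to I$, we must have $B'=B$.

*Its Stokes data.* Let $x\in V_{\nu'}$ with $\nu'>\nu$ and $|\arg x+\theta_\nu|\le\pi/2-\epsilon$. All exponents in $T_\nu,\dots,T_{\nu'-1}$ satisfy $-\pi/2+\epsilon\le\arg(\mu x)\le\pi/4$. By (2.6), the formula

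$$\Psi_\nu=T_\nu\circ\dots\circ T_{\nu'-1}\circ\Psi_{\nu'}$$

continues $\Psi_\nu$ to these $x$, for large $|x|$ and on a ball depending on $\epsilon$. The continuation tends to the identity. For $\nu'<\nu$ we use the inverses of the Stokes maps in the same way.

Thus $\Psi_\nu\circ\Phi_\nu$ is a symmetry whose coefficients are bounded in every closed subsector of $H_\nu$, and whose linear part tends to $I$. By Remark 4 it is the identity. Hence $\Phi_{\nu+1}=\Phi_\nu\circ T_\nu$, as required. ∎

### 2.6 Approximate equivalences

From now on, two systems, marked by superscripts $s=1,2$, satisfy hypothesis b) and have the same Stokes data. The *defect* of a map $h(x,y)$ is

$$\mathcal Dh=\partial_xh+(\partial_yh)\big(-Ay+f^1(x,y)\big)+Ah-f^2(x,h).$$

Let $\pi^s_L$ be the partial sum of $\tilde y^s_0$ up to order $\lceil2L\rceil$. Fix a large constant $a$. The Gevrey-1 estimates give, for large $L$,

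$$|\pi_L^s-y^s_{0,\nu}|\le e^{-2L}\qquad(x\in H_\nu,\ |x|\ge aL/4). \tag{2.8}$$

An *approximate equivalence of level $(L,q)$* is a map $h$, holomorphic on

$$\Omega_L=\{aL\le|x|\le\infty,\ |y-\pi_L^1(x)|\le e^{-L}\},$$

such that $|h-\pi_L^2|\le e^{-L/2}$ and $|\mathcal Dh|\le e^{-q}$ on $\Omega_L$.

All constants below are independent of $L$ and $q$. We assume that $L$ is large and that $q$ exceeds a sufficiently high fixed power of $L$. A quantity is *negligible* if it is at most $\exp(-q/L^C)$ for some $C$. It remains negligible after multiplication by $e^{CL}$. We use three elementary tools.

**(P) Propagation.** Suppose a holomorphic function is bounded by $e^{CL}$ on a ball of radius $\rho\le1$, and is negligible on the concentric ball of radius $e^{-CL}$. By the three circles theorem, it is negligible on the ball of radius $\rho/2$.

Similarly, suppose a holomorphic function of $x$ is bounded by $e^{CL}$ for $aL/3\le|x|\le\infty$, and is negligible on a disc of radius $cL$ in $aL/2<|x|<CL$. By the two constants theorem, it is negligible for $|x|\ge aL/2$.

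**(T) Truncation.** An index $k$ is of *low order* if $|k|\le D=\lfloor q/L^C\rfloor$. Here $C$ is so large that the negligible quantities met so far remain negligible after multiplication by the factors $e^{O(L(|k|+1))}$ that occur. We lower $D$ in this way a bounded number of times. Note that $2^{-D}$ is negligible.

Suppose $u$ differs negligibly, on a ball of radius $e^{-CL}$ about $0$, from a function bounded by $Ce^{-L/2}$ on the polydisc of polyradius $\rho$, with all $\rho_i\le1$. By Cauchy's inequalities, $|u_k|\rho^k\le C'e^{-L/2}$ for $k$ of low order.

**(G) Gluing.** Given holomorphic functions $u_\nu(x,w)$ for $x\in Q_\nu$, put

$$U(x,w)=\frac1{2\pi i}\sum_\nu\int_{Q_\nu\cap\{|t|=aL/4\}}u_\nu(t,w)\,\frac{x\,dt}{t(x-t)}, \tag{2.9}$$

with the circle oriented counterclockwise. This function is holomorphic for $aL/4<|x|\le\infty$, and is bounded by $C\max_\nu\sup|u_\nu|$ for $|x|\ge0.3\,aL$. The kernel reproduces functions that are holomorphic outside the circle, including at $\infty$. Pushing the arcs outward produces integrals of the differences $u_\nu-u_{\nu+1}$ along the rays $\ell_\nu$.

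**Lemma 8.** *There is $c>0$ such that approximate equivalences of level $(L,e^{cL})$ exist for all large $L$. Their 1-jets in $y$ at $(\infty,0)$ tend to that of the identity as $L\to\infty$.*

*Proof.* Take $q=N=\lfloor e^{cL}\rfloor$. By (1.7) and Proposition 7, for small $c$ the maps $\Phi^s_{\nu,N}$ and their inverses are holomorphic on balls of radius $e^{-L/2}$, with derivatives close to $I$. Put

$$h_\nu=\Phi^2_{\nu,N}\circ(\Phi^1_{\nu,N})^{-1},\qquad u_\nu(x,w)=h_\nu(x,\pi_L^1+w)-\pi_L^2.$$

We consider $x\in Q_\nu$ with $|x|\ge aL/4$, and $|w|\le4e^{-L}$. There $|u_\nu|\le Ce^{-L}$.

The defect of $h_\nu$ is bounded on a ball of radius comparable to $e^{-L/2}$ about $y^1_{0,\nu}$, and vanishes to order $N$ at its centre. So it is at most $e^{-N}$ on our domain.

On $\ell_\nu$, the two maps $(\Phi^s_{\nu,N})^{-1}\circ\Phi^s_{\nu+1,N}$ have the same $N$-jet, namely that of $T_\nu$. This holds for large $x$ by definition, and for $|x|\ge aL/4$ by analytic continuation. The same estimate therefore gives $|u_\nu-u_{\nu+1}|\le e^{-N}$ on $\ell_\nu$.

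Define $U$ by (2.9), and put $h=\pi_L^2+U(x,y-\pi_L^1)$. Push the arcs to infinity, where the kernel is $O(|t|^{-2})$. This shows that $U-u_1$ is negligible on a disc of radius $cL$ inside $Q_1$, at distance about $aL$ from the origin. So $\mathcal Dh$ is negligible on a smaller such disc. By (P) it is negligible on $\Omega_L$. Also $|U|\le Ce^{-L}$. After decreasing $c$, the map $h$ has level $(L,e^{cL})$.

Finally, $h(\infty,\cdot)=U(\infty,\cdot)$ is the mean of the $u_\nu(t,\cdot)$ over the circle. There $u_\nu(t,0)=O(e^{-L})$ and $\partial_wu_\nu(t,0)=I+O(1/L)$. ∎

### 2.7 Extension of approximate equivalences

**Proposition 9.** *There are constants $L_*,C$ and $\kappa\in(0,1/6)$ with the following property. Let $L\ge L_*$ and $q\ge L^C$, and let $h$ be an approximate equivalence of level $(L,q)$. Then there is one of level $((1-\kappa)L,\,q/L^C)$ whose 1-jet in $y$ at $(\infty,0)$ differs from that of $h$ by at most $\exp(-q/L^C)$.*

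*Proof.* **Step 1: local normalizations.** Consider the circular segment

$$D_\nu=\Big\{|x|\le3aL,\ \operatorname{Re}(e^{i\theta_\nu}x)\ge\frac{L}{4\max_l|\lambda_l|}\Big\}.$$

It is the convex hull of its boundary arc. On $D_\nu$ we have $|x|\asymp L$, so $|x^{-b_{kj}}|$ varies by a factor of at most $C^{|k|+1}$.

Apply Lemma 5 on a slightly larger segment, with $P=y_{0,\nu}+M_\nu w$, $\mathcal E=\mathbb N^n$ and $\rho_j=r|(x/L)^{-\beta_j}|$. Use straight paths from a point where $\operatorname{Re}(\mu x)$ is least. Then $W_{kj}(t)\le W_{kj}(x)$ along the path, and $\kappa_l\le CL(Cr)^{|l|-1}$. With $r=c/L$ we obtain holomorphic maps from (1.2) to each of the two systems,

$$\Psi^s_\nu(x,z)=y^s_{0,\nu}+M^s_\nu\big(z+O(L|z|^2)\big),\qquad x\in D_\nu,\ |z|\le c/L. \tag{2.10}$$

**Step 2: replacing $h$ by polynomial symmetries.** Put $\hat G_\nu=(\Psi^2_\nu)^{-1}\circ h\circ\Psi^1_\nu$. By (2.8), this is defined for $x\in D_\nu$ with $|x|\ge aL$, and $|z|\le e^{-L}/2$. It is bounded by $2e^{-L/2}$, and $|\mathcal D_0\hat G_\nu|\le Ce^{-q}$.

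Integrate (2.1) along paths of length $O(L)$. This shows that each coefficient of low order differs negligibly from a function $g_{kj}e^{-\mu x}x^{-b}$. These functions are the coefficients of a polynomial symmetry $G_\nu=\sum_{|k|\le D}G_{\nu,k}(x)z^k$.

On the boundary arc, the coefficients are bounded by Cauchy's inequalities. The function $|e^{-\mu x}|$ attains its maximum over $D_\nu$ on this arc. Therefore

$$|G_{\nu,k}(x)|\le Ce^{-L/2}(Ce^L)^{|k|}\qquad\text{for all }x\in D_\nu. \tag{2.11}$$

Fix $\delta=ce^{-L}$ with $c$ small. For $|z|\le\delta$ we have $|G_\nu|\le Ce^{-L/2}$ on $D_\nu$. Moreover, $G_\nu-\hat G_\nu$ is negligible there when $|x|\ge aL$.

**Step 3: comparing adjacent symmetries.** Put $\hat T^s=(\Psi^s_\nu)^{-1}\circ\Psi^s_{\nu+1}$. The matrices $M^s_\nu$ and $M^s_{\nu+1}$ have the same Gevrey-1 expansion, so they are exponentially close on $\ell_\nu$. By (2.4) and (2.10), for $x\in\ell_\nu\cap D_\nu\cap D_{\nu+1}$ and $|z|\le e^{-L/3}$,

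$$\hat T^s(x,z)=z+m(x)e_j+O(e^{-cL})\big(|z|+|m(x)|\big). \tag{2.12}$$

The function $m$ is the same for both systems. It is $O(e^{-2L})$ for $|x|\ge aL/4$, by (2.8).

The difference $\Delta=G_\nu\circ\hat T^1-\hat T^2\circ G_{\nu+1}$ is a symmetry. Since $\hat G_\nu\circ\hat T^1=\hat T^2\circ\hat G_{\nu+1}$, it is negligible at the point of $\ell_\nu$ with $|x|=2aL$, for $|z|\le\delta/2$. Transport along the solutions of (1.2) distorts by at most $e^{CL}$. Hence $\Delta$ is negligible for $|z|\le e^{-CL}$ at every point of $\ell_\nu\cap D_\nu\cap D_{\nu+1}$.

Where $|m|\le\delta/10$, the map $\Delta$ is also bounded by $1$ for $|z|\le\delta/2$. By (P),

$$\Delta\text{ is negligible for }|z|\le\delta/4\text{ at the points of }\ell_\nu\cap D_\nu\cap D_{\nu+1}\text{ where }|m|\le\delta/10. \tag{2.13}$$

**Step 4: the gain from a nonzero Stokes constant.** Fix $j$, and let $\nu$ be the index of the gap containing $\arg\lambda_j$. Since $S_j\ne0$, there is $x_0\in\ell_\nu$ with

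$$|m(x_0)|=\delta/10,\qquad \lambda_jx_0=L+O(\log L).$$

Let $\sigma=c_1L$ with $c_1$ small, and put $\alpha_l=\operatorname{Re}(\lambda_l/\lambda_j)$, so that $\alpha_j=1$. Let $\Pi^\pm$ be the polydiscs with radii $\delta e^{\pm\sigma\alpha_l}$.

The points $x_0\pm\sigma/\lambda_j$ lie in $D_\nu\cap D_{\nu+1}$. Apply (2.11) at these points, and return to $x_0$ using the explicit form of the coefficients. For the $i$-th components at $x_0$ this gives

$$|(G_\nu)_i|,\ |(G_{\nu+1})_i|\le Ce^{-L/2}e^{\pm\sigma\alpha_i}\quad\text{on }\Pi^\pm. \tag{2.14}$$

Still at $x_0$, put $\tilde T=\hat T^1-me_j$ and $v=\hat T^2\circ G_{\nu+1}\circ\tilde T^{-1}$. If $c_1$ is small compared with the constant in (2.12), then $\tilde T^{-1}$ maps $\frac12\Pi^-$ into $\Pi^-$. For the same reason,

$$|v_i|\le Ce^{-L/2}e^{-\sigma\alpha_i}\quad\text{on }\tfrac12\Pi^-.$$

By (2.13), $G_\nu(x_0,me_j+z)-v(z)$ is negligible for $|z|\le\delta/8$. We thus control $G_\nu$ near two different centres, $0$ and $me_j$.

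Write $z=(z_j,z')$. Fix $i$ and a multi-index $k'$ of low order for the variables $z'$, and put

$$d=\alpha_i-\sum_{l\ne j}k'_l\alpha_l.$$

Let $g(\zeta)$ be the coefficient of $z'^{k'}$ in $(G_\nu)_i(x_0,\delta\zeta,z')$, divided by $Ce^{-L/2}(2/\delta)^{|k'|}$. Put $\zeta_0=m(x_0)/\delta$, so that $|\zeta_0|=1/10$. Cauchy's inequalities in $z'$, applied to (2.14) and to $v$, give

$$|g|\le e^{\sigma d}\ \text{ on }|\zeta|\le e^\sigma,\qquad |g|\le e^{-\sigma d}\ \text{ on }|\zeta|\le\tfrac12e^{-\sigma}\text{ and on }|\zeta-\zeta_0|\le\tfrac12e^{-\sigma}.$$

The first bound shows that the Taylor coefficients of $g$ satisfy $|g_r|\le e^{\sigma(d-r)}$. This is at most $e^{-\sigma r/2}$ when $r\ge2d$.

If $r<2d$, then $d>0$. The harmonic function

$$\frac{2d}3\log|\zeta(\zeta-\zeta_0)|-\frac{\sigma d}3+3d$$

is at least $\sigma d$ on the large circle, and at least $-\sigma d$ on the two small circles. It therefore majorizes $\log|g|$ between them. On $|\zeta|=1$ it is at most $-\sigma d/4$, because $\sigma$ is large. Hence $|g_r|\le e^{-\sigma d/4}\le e^{-\sigma r/8}$.

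In both cases $|g_r|\le e^{-\sigma r/8}$. So at $x=x_0$ we have improved (2.11) to

$$|G_{\nu,k}(x)|\le Ce^{-L/2}(Ce^L)^{|k|}\,e^{-cLk_j}\qquad(k\text{ of low order}). \tag{2.15}$$

**Step 5: spreading the gain.** Put

$$K_\nu=\{aL/4\le|x|\le2aL,\ |\arg x+\theta_\nu|\le\pi/4\}.$$

This set lies in $D_\nu$, at distance at least $cL$ from its boundary. Suppose (2.15) holds at some $x_1\in D_\nu$. Each $x\in K_\nu$ can be written as $\vartheta x_1+(1-\vartheta)x_2$, with $x_2\in D_\nu$ and a fixed $\vartheta>0$. Since $\log|e^{-\mu x}|$ is affine, (2.11) and (2.15) together give (2.15) on all of $K_\nu$, with a smaller $c$.

Next take the point of $\ell_\nu$ with $|x|=aL$. The truncation $G^{[D]}_\nu$ of $G_\nu$ to low order is bounded there by $Ce^{-L/2}$ on a polydisc with radii $c\delta$, except for the $j$-th radius, which is $c\delta e^{cL}$. For small $c$, (2.12) shows that $\hat T^1$ maps half of this polydisc into the whole.

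By (2.13), $G_{\nu+1}$ differs negligibly near $0$ from $(\hat T^2)^{-1}\circ G_\nu^{[D]}\circ\hat T^1$. By (T), (2.15) holds for $G_{\nu+1}$ at this point. It therefore holds on $K_{\nu+1}$.

After at most $p$ repetitions, (2.15) holds on $K_\nu$ for every $\nu$. We do this for each $j$. Every $k$ has a component $k_j\ge|k|/n$. Hence there is $\kappa\in(0,1/6)$ such that

$$|G_\nu^{[D]}|\le Ce^{-L/2}\qquad\text{for }x\in K_\nu,\ |z|\le e^{-(1-3\kappa)L}.$$

**Step 6: gluing.** Put $u(x,w)=h(x,\pi_L^1+w)-\pi_L^2$ and

$$u_\nu(x,w)=\big(\Psi^2_\nu\circ G^{[D]}_\nu\circ(\Psi^1_\nu)^{-1}\big)(x,\pi_L^1+w)-\pi_L^2.$$

The $u_\nu$ are holomorphic and bounded by $Ce^{-L/2}$ for $x\in K_\nu$ and $|w|\le e^{-(1-2\kappa)L}$.

Let $|w|\le\delta/10$. By (2.13), $u_\nu-u_{\nu+1}$ is negligible on $\ell_\nu\cap K_\nu$. By Step 2, $u_\nu-u$ is negligible on the arc of $K_\nu$ where $|x|=2aL$. Define $U$ by (2.9), and push the arcs to $|t|=2aL$. It follows that $U-u$ is negligible for $3aL\le|x|\le\infty$.

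Put $h'=\pi_L^2+U(x,y-\pi_L^1)$. Its 1-jet at $(\infty,0)$ differs negligibly from that of $h$. Its defect is negligible for $|x|\ge4aL$, $|w|\le\delta/20$. The defect is also bounded by $e^{CL}$ for $|x|\ge aL/3$, $|w|\le\frac12e^{-(1-2\kappa)L}$. Applying (P) first in $x$ and then in $w$, we find that it is negligible for

$$|x|\ge aL/2,\qquad |w|\le\tfrac14e^{-(1-2\kappa)L}.$$

Let $L'=(1-\kappa)L$. By (2.8), $|\pi_L^s-\pi_{L'}^s|\le2e^{-2L'}$ for $|x|\ge aL'$. So the last domain contains $\Omega_{L'}$, and there

$$|h'-\pi^2_{L'}|\le Ce^{-L/2}+2e^{-2L'}\le e^{-L'/2}.$$

Thus $h'$ has the required level. ∎

*Proof of Theorem 2 b).* Let $t$ be a large integer and $L=(1-\kappa)^{-t}L_*$, so that $t=O(\log L)$. Start from the approximate equivalence of Lemma 8, and apply Proposition 9 a total of $t$ times. At every stage the second parameter is at least

$$e^{cL}L^{-Ct}\ge e^{cL/2},$$

so the hypotheses of the proposition remain satisfied.

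We obtain holomorphic maps on the fixed domain $\Omega_{L_*}$. They are uniformly bounded. As $t\to\infty$, their defects tend to $0$ and their 1-jets at $(\infty,0)$ tend to that of the identity. By Montel's theorem, a subsequence converges near $(\infty,0)$. The limit is an equivalence. ∎

## A Appendix

### A.1 An example of incomplete Stokes data

Let $n=4$. Take any non-resonant $\lambda$ with distinct arguments such that $0$ lies in the convex hull of $\lambda_1,\lambda_2,\lambda_3$. In particular, $\lambda$ may be Diophantine. Consider

$$y_j'=-\Big(\lambda_j-\frac1x\Big)y_j\quad(j=1,2,3),\qquad y_4'=-\lambda_4y_4+\frac1{x^2}\sum_{k\in\mathbb N^3,\ |k|\ge2}y_1^{k_1}y_2^{k_2}y_3^{k_3}.$$

Here $\beta=(-1,-1,-1,0)$, so (D) fails and $b_{k4}=|k|$. The formal equivalence is $\tilde\Phi=z+e_4\sum_kI_k(x)z^k$, where

$$I_k'+(\mu_{k4}+|k|/x)I_k=x^{-2}.$$

The solution is

$$I_k=\sum_{l=0}^{|k|-2}(-1)^l\frac{(|k|-2)!}{(|k|-2-l)!}\,\mu_{k4}^{-l-1}\,x^{-l-2}.$$

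Every $I_k$ is a polynomial in $1/x$. So all Stokes constants vanish, exactly as for the linear system (1.2).

However, the coefficient of $x^{-|k|}z^k$ has modulus $(|k|-2)!\,|\mu_{k4}|^{1-|k|}$, and $\mu_{k4}$ stays bounded along an infinite sequence of $k$. Hence $\tilde\Phi$ diverges. Since the formal equivalence is unique, the system is not equivalent to (1.2).
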